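\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\Gm{\mathbb G_m}
\def\kk{\Bbbk}\def\one{\mathbf 1}\def\DM{\mathrm{DM}}
\def\EE{\mathbf E}\def\CC{\mathbf C}\def\KK{\mathbf K}\def\LL{\mathbf L}\def\ZZ{\mathbf Z}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The motivic cohomology rings of smooth toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz described the singular cohomology ring of a smooth toric variety by a twisted product on a Koszul complex. We extend his theorem to integral motivic cohomology over any field in which $-1$ is a square, and to any base if $2$ is invertible in the coefficients. Both the differential and the product acquire new terms, which we give in closed form. One of them is cubic and involves the $3$-torsion of $K_3(\Z)$. Franz's formula is the Betti realization of ours. Additively, we determine the integral motive over $\Z$ with no hypothesis.
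\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a regular fan in $N=\Z^n$ with set of rays $V$, and let $x_v=(x_v^1,\dots,x_v^n)$ be the primitive generator of $v\in V$. Write $\Z[\Sigma]$ for the Stanley--Reisner ring, with generators $t_v$, and consider the Koszul complex
\[
\KK_\Sigma=\Lambda N^\vee\otimes\Z[\Sigma],\qquad d\alpha=-\sum_v\alpha(x_v)\,t_v\quad(\alpha\in N^\vee).
\]
Buchstaber and Panov proposed that $\KK_\Sigma$ computes the cohomology ring of the complex toric variety $X_\Sigma(\C)$. Franz \cite{F} proved this for coefficient rings in which $2$ is invertible. For any principal ideal domain he showed that it becomes true once the product is deformed by certain quadratic expressions in the $x_v^i$. Naturality was studied by Franz--Fu \cite{FF}.

The variety $X_\Sigma$ is defined over $\Z$, and singular cohomology is one realization of its motive. We ask for the motivic cohomology ring, that is, the ring of higher Chow groups. Huber--Kahn \cite{HK} treated split tori, and Hornslien \cite{H} obtained a stable splitting of motivic moment-angle complexes. Liu--Peng \cite{LP} showed that the motive of $X_\Sigma$ is built from Tate motives by extensions involving integers and powers of $\{-1\}$. They deduced that it splits rationally, and they split it integrally for pure shellable fans.

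Our answer involves three constants. The first two generate the commutative differential graded algebra (cdga)
\[
R=\Z[\tau]\otimes\Lambda(\rho),\qquad d\tau=2\rho,
\]
where $\tau$ and $\rho$ have bidegrees $(0,1)$ and $(1,1)$. A bidegree consists of a cohomological degree and a weight. Let $F$ be a field in which $-1$ is a square, and let $\kk$ be a commutative ring. We will see that the motivic cochain algebra $\EE=\bigoplus_qR\Gamma(F,\kk(q))$ is an $E_\infty$-algebra over $R$, with $\rho$ representing $\{-1\}$. The third constant $\nu$ is one of the two elements of order $3$ in $H^{1,2}(\Spec\Z;\Z)$.

It is easiest to state the formula for the dual of the Koszul complex. Let $y_1,\dots,y_n$ be the basis of $N$, placed in bidegree $(-1,-1)$. Let $\Gamma[\Sigma]$ be spanned by those divided power monomials in variables $s_v$ of bidegree $(-2,-1)$ whose support is in $\Sigma$. Set
\begin{equation}\label{eq:d}
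\CC_\Sigma=R\otimes\Lambda N\otimes\Gamma[\Sigma],\qquad dy_i=0,\qquad
ds_v=x_v+\rho\sum_{i<j}x_v^ix_v^j\,y_iy_j .
\end{equation}
We use primes and double primes for the two factors of $\CC_\Sigma\otimes_R\CC_\Sigma$. For $x\in N$ put
\begin{align*}
Q(x)&=\sum_i\binom{x^i}{2}y_i'y_i''+\sum_{i>j}x^ix^j\,y_i'y_j'',\\
\Psi(x)&=\sum_{i<j}\sum_kx^ix^jx^k\bigl(c_{ijk}\,y_i'y_j'y_k''+\tilde c_{ijk}\,y_k'y_i''y_j''\bigr)\\
&\qquad+3\sum_{i\ne j}\sgn(i-j)\binom{x^i}{2}x^j\,(y_j'+y_j'')\,y_i'y_i'',
\end{align*}
with the following coefficients:
\[
\begin{array}{c|ccccc}
&k<i&k=i&i<k<j&k=j&k>j\\\hline
c_{ijk}&4&1&1&-1&0\\
\tilde c_{ijk}&1&1&-2&-1&-3
\end{array}
\]
Define a diagonal $\Delta$ by the substitution
\begin{equation}\label{eq:Delta}
\begin{aligned}
y_i&\mapsto y_i'+y_i''+\rho\,y_i'y_i'',\\
s_v&\mapsto s_v'+s_v''+\rho\,x_v's_v''-\tau\,Q(x_v)+(\tau\rho+\nu)\,\Psi(x_v),
\end{aligned}
\end{equation}
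extended to products and divided powers. Since $\nu^2=0$, this means $\Delta=\Delta_0+\nu\Delta_1$. Here $\Delta_0$ is the substitution without $\nu$, and $\Delta_1=\sum_v\Psi(x_v)\,\Delta_0\,\partial/\partial s_v$. Both are chain maps $\CC_\Sigma\to\CC_\Sigma\otimes_R\CC_\Sigma$. Hence $\Delta$ induces a convolution product on $\Hom_R(\CC_\Sigma,\EE)$. This complex is $\KK_\Sigma\otimes\EE$ with a deformed differential.

\begin{theorem}\label{thm:intro}
Let $F$ be a field in which $-1$ is a square, and let $\kk$ be any commutative ring. For every smooth toric variety $X_\Sigma$ over $F$ there is an isomorphism of bigraded $H^{*,*}(F;\kk)$-algebras
\[
H^{*,*}(X_\Sigma;\kk)\cong H^{*,*}\bigl(\Hom_R(\CC_\Sigma,\EE)\bigr),
\]
where the product on the right is induced by \eqref{eq:Delta}.
\end{theorem}

In particular, this gives the integral higher Chow ring of every smooth complex toric variety. Theorem~\ref{thm:main} proves the same formula for a larger class of cohomology theories, and for quotients of moment-angle complexes. For singular cohomology one has $\tau=1$ and $\rho=\nu=0$, which gives Franz's twisted product over any commutative ring. If $2$ is invertible in the coefficients, the base is arbitrary and one may take $\tau=\rho=0$. The term $\nu\Psi$ then remains. Section~\ref{sec:ex} shows that neither this term nor the deformation of the differential can be omitted.

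If $-1$ is not a square, we have no closed formula for the product at the prime $2$. We do have one for the motive. Let $\mathcal R$ be the ring generated by elements $\rho_{vi}$ of bidegree $(1,1)$, for $v\in V$ and $1\le i\le n$, subject only to the rule that \emph{distinct} generators anticommute. Define elements of $\mathcal R\otimes\Lambda N$ by
\begin{equation}\label{eq:av}
a_{v,0}=0,\qquad a_{v,i}=a_{v,i-1}+x_v^iy_i+\rho_{vi}\,a_{v,i-1}\,x_v^iy_i .
\end{equation}

\begin{theorem}\label{thm:add}
The integral motive of $X_\Sigma$ over $\Spec\Z$ is obtained from the complex of right $\mathcal R$-modules
\[
\mathcal R\otimes\Lambda N\otimes\Gamma[\Sigma],\qquad d=\sum_va_{v,n}\,\partial/\partial s_v,
\]
by the base change that sends each $\rho_{vi}$ to $\{-1\}$.
\end{theorem}

The proof in \cite{F} rests on a homotopy Gerstenhaber formality theorem. We use weights instead. They force maps between motives of tori of rank at most $2$ to be rigid, and they leave a single ambiguity in rank $3$. The diagonal of $X_\Sigma$ can then be computed by rebracketing sums of vectors.

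\section{Motives}

\subsection{Generalities}
We use $\infty$-categories as in \cite{Lu}. Let $\DM$ be the category of modules over Spitzweck's motivic cohomology spectrum over $\Spec\Z$ \cite{S}. It is stable and presentably symmetric monoidal, with compact unit $\one$. The motive functor $M$ on smooth schemes is symmetric monoidal and $\mathbb A^1$-invariant, and it satisfies Zariski descent. We have $M(\Gm)=\one\oplus P$ with $P=\one(1)[1]$. The symmetry of $\one(1)\otimes\one(1)$ is the identity, so that of $P\otimes P$ is $-1$. Betti realization is a symmetric monoidal left adjoint $\DM\to D(\Z)$ that sends $M(X)$ to the singular chains on $X(\C)$, compare \cite{Le}.

We need the following values of $H^{p,q}=[\one,\one(q)[p]]$, see \cite{S}, \cite{K} and \cite[Ch.~VI]{W}.
\begin{enumerate}
\item[(H1)] For $q\le1$ the only non-zero groups are $H^{0,0}=\Z$ and $H^{1,1}=\{\pm1\}$.
\item[(H2)] After inverting $2$, the group $H^{p,2}$ is $\Z/3$ for $p=1$ and zero otherwise.
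\end{enumerate}

By (H1), the endomorphism ring spectrum of $\one$ is $\Z$, and the objects $\one(q)$ span an ordinary Picard groupoid with trivial symmetries. We therefore have a symmetric monoidal left adjoint $\iota$ from weight-graded complexes of abelian groups to $\DM$. It sends a copy of $\Z$ in bidegree $(p,q)$ to $\one(-q)[-p]$.

A \emph{theory} is a commutative algebra $E$ in $\DM$. We put $E^{p,q}(X)=[M(X),E(q)[p]]$ and $E^{p,q}=E^{p,q}(\Spec\Z)$. The right adjoint of $\iota$ takes $E$ to a graded $E_\infty$-algebra $\EE$ with cohomology $E^{*,*}$. Motivic cohomology over another base is a theory by pushforward to $\Spec\Z$. Singular cohomology is one via the right adjoint of Betti realization.

\subsection{Admissible theories}
The weight-one part $R_1$ of $R$ is $\Z/2[-1]$, which is also $R\Gamma(\Spec\Z,\Z(1))$. This gives a canonical map $\iota R_1\to\one$. We call $E$ \emph{admissible} if it is equipped with a map of commutative algebras $\iota R\to E$, equivalently $R\to\EE$, whose restriction to $\iota R_1$ is homotopic to $\iota R_1\to\one\to E$. Any algebra over an admissible theory is admissible.

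\begin{proposition}\label{prop:adm}
The following theories are admissible:
\begin{enumerate}
\item any theory in which $2$ is invertible, with $\tau,\rho\mapsto0$;
\item singular cohomology, with $\tau\mapsto1$ and $\rho\mapsto0$;
\item motivic cohomology over a field $F$ in which $-1$ is a square.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) every map $R_1\to\EE$ is null. In the other cases we may take integer coefficients.

In case (2) we have $\EE=\Z[u^{\pm1}]$ with $u$ of bidegree $(0,1)$, and we send $\tau$ to $u$. In weight one this is the non-zero element of $\operatorname{Ext}(\Z/2,\Z)$. So is the canonical map, by the exponential sequence. Forgetting weights amounts to setting $u=1$.

In case (3) we have $\EE_1=F^\times[-1]$, so a map $R_1\to\EE_1$ is determined by the image of $\rho$ in $\{\pm1\}$. In characteristic $2$ we may therefore use $\tau,\rho\mapsto0$. Assume that the characteristic is not $2$. The absolute Galois group $G$ then acts on $\Z_2(1)$ through $1+4\Z_2$. Choose a generator $\zeta$ of $\Z_2(1)$.

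We use the \v Cech--Alexander construction from crystalline cohomology, compare \cite{BJ}. Let $D^m\subset\Q[\tau_0,\dots,\tau_m]$ be the subring generated by $\tau_0$ and the divided powers of the elements $\mu_a=(\tau_a-\tau_0)/2$. Put
\[
\Omega^m=D^m\otimes\Lambda(\rho_0,\dots,\rho_m),\qquad d\tau_a=2\rho_a .
\]
This is a cosimplicial cdga. Each $\Omega^m$ is the tensor product of $R$ with the complexes $\Gamma[\mu_a]\otimes\Lambda(d\mu_a)$, which are quasi-isomorphic to $\Z$. Hence all cosimplicial maps are quasi-isomorphisms, and the homotopy limit of $\Omega^\bullet$ is $R$.

Send $\rho_a$ to $0$ and $\tau_a$ to the function $(g_0,\dots,g_m)\mapsto g_a\zeta$ on $G^{m+1}$. Then $\mu_a$ takes values in $2\Z_2\zeta$, so its divided powers are integral. We get a map from $\Omega^\bullet$ to the cosimplicial ring of homogeneous continuous cochains of $G$ with values in $\bigoplus_q\Z_2(q)$. It yields compatible $E_\infty$-maps
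\[
R\to\bigoplus_qR\Gamma_{\text{\'et}}(F,\mu_{2^r}^{\otimes q}).
\]
By the Beilinson--Lichtenbaum theorem at the prime $2$ \cite{V1}, $\EE/2^r$ is obtained from the target by truncating the weight-$q$ part to degrees $\le q$. This truncation is right adjoint to the inclusion of a symmetric monoidal subcategory that contains $R$. So our maps lift uniquely and give a map from $R$ to the $2$-completion $\hat\EE$.

The algebra $\EE$ is the pullback of $\hat\EE\to\hat\EE[\frac12]\leftarrow\EE[\frac12]$. Map $R$ to $\EE[\frac12]$ as in (1). The two maps to the $\Q$-algebra $\hat\EE[\frac12]$ agree because $R\otimes\Q\simeq\Q$. We thus obtain $R\to\EE$. Modulo $2$ it sends $\tau$ to the generator of $H^0(F,\mu_2)$. It is therefore non-zero in weight one, so $\rho\mapsto-1$.
\end{proof}

Every admissible theory is an algebra over $U=\iota R\otimes_{\Sym(\iota R_1)}\one$, where $\Sym$ denotes the free $E_\infty$-algebra.

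\begin{lemma}\label{lem:U}
We have $U^{p,q}=H^{p,q}$ for $q\le1$.
\end{lemma}

\begin{proof}
The cone of $\Sym(R_1)\to R$ lies in weights $\ge2$, so it is built from free $\Sym(R_1)$-modules on generators of weight $\ge2$. Hence the cone of $\one\to U$ lies in the localizing subcategory generated by the $\one(-j)$ with $j\ge2$. By (H1) and compactness it has no cohomology in weights $\le1$.
\end{proof}

\section{Tori}\label{sec:tori}

In this section and the next we work either in $\DM$ or in $U$-modules. In both cases we write $\one$ for the unit and suppress $\iota$. Property (H1) holds in both.

For a lattice $N$, let $A(N)$ be the motive of the torus $N\otimes\Gm$. It is an augmented commutative algebra, and the functor $A$ takes direct sums to coproducts. Let $B_N$ be the augmented commutative algebra given by the cdga $\Lambda N$. Write $B_n=B_{\Z^n}$ and $B=B_1=\Lambda(y)$.

\begin{lemma}\label{lem:rigid}
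Let $A'$ and $A''$ be augmented commutative algebras. Assume that the augmentation ideal of $A'$ is $P$ and that the augmentation ideal $I$ of $A''$ is a finite sum of copies of $P$ and $P^{\otimes2}$. Then the space of augmented algebra maps $A'\to A''$ is equivalent to $\Map(P,I)$.
\end{lemma}

\begin{proof}
Let $S=\bigoplus_{j\ge1}\Sym^j$ be the monad for non-unital commutative algebras. The space in question is the totalization of $\Map(S^{\circ m}P,I)$. The object $S^{\circ m}P$ is the sum of $P$, of copies of $\Sym^2P$ and of colimits of objects $P^{\otimes j}$ with $j\ge3$. The latter have contractible mapping spaces to $I$ by (H1).

Again by (H1), $\Map(P^{\otimes2},I)$ is a discrete free abelian group. The transposition acts on it by $-1$, so $\Map(\Sym^2P,I)$ is contractible as well. Hence the cosimplicial space is constant with value $\Map(P,I)$.
\end{proof}

The identity of $P$ thus lifts to an equivalence $A(\Z)\simeq B$. Taking tensor powers, we identify $A(\Z^n)$ with $B_n$. Multiplication by $\lambda$ on $\Z$ then induces $y\mapsto\lambda y$. On $P$, the diagonal $\delta\colon\Z\to\Z^2$ induces
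\begin{equation}\label{eq:diagGm}
(1,1,\{-1\})\colon P\to P\oplus P\oplus P^{\otimes2}.
\end{equation}
This is the relation $\{z,z\}=\{-1,z\}$, compare \cite{HK}.

For an algebra map $f\colon B\to B_N$, let $\LL_f$ be $B_N$, considered as a module over $B_N\otimes B$ via $(\mathrm{id},f)$. A path from $f$ to $g$ induces an equivalence $\LL_f\to\LL_g$ that is the identity on underlying $B_N$-modules.

\section{Toric varieties and partial quotients}

From now on $\Sigma$ may be any simplicial complex on a finite set $V$, possibly with ghost vertices, and $x\colon\Z^V\to N$ any linear map, with columns $x_v$. Define
\[
\ZZ_\Sigma=\colim_{\sigma\in\Sigma}A(\Z^V/\Z^\sigma),\qquad M_\Sigma=A(N)\otimes_{A(\Z^V)}\ZZ_\Sigma .
\]
The diagonals of the lattices give a diagonal on $\ZZ_\Sigma$. The diagonal of $M_\Sigma$ is the composition
\begin{equation}\label{eq:three}
\begin{aligned}
A(N)\otimes_x\ZZ_\Sigma&\to A(N^2)\otimes_{\delta x}\ZZ_\Sigma=A(N^2)\otimes_{(x\oplus x)\delta}\ZZ_\Sigma\\
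&\to A(N^2)\otimes_{x\oplus x}(\ZZ_\Sigma\otimes\ZZ_\Sigma).
\end{aligned}
\end{equation}
Here $\delta$ stands for the diagonal of any lattice, and the subscripts indicate the maps along which scalars are extended.

\begin{proposition}\label{prop:geom}
If $\Sigma$ is a regular fan, then $M_\Sigma\simeq M(X_\Sigma)$, compatibly with diagonals.
\end{proposition}

\begin{proof}
By Zariski descent, $M(X_\Sigma)$ is the colimit of the motives of the affine charts $X_\sigma$. The projection of $X_\sigma$ to the torus $(N/\Z^\sigma)\otimes\Gm$ is an $\mathbb A^1$-equivalence, natural in $\sigma$, compare \cite{DI}. Since $\Z^\sigma\to N$ is split injective, the natural map $A(N)\otimes_{A(\Z^\sigma)}\one\to A(N/\Z^\sigma)$ is an equivalence. Its source is $A(N)\otimes_{A(\Z^V)}A(\Z^V/\Z^\sigma)$. All these maps commute with diagonals by naturality.
\end{proof}

The Betti realization of $\ZZ_\Sigma$ is the chain complex of the moment-angle complex $\mathcal Z_\Sigma$. Suppose that $x$ induces a surjection of compact tori with kernel $K$. Then $M_\Sigma$ realizes to the chains on the Borel construction $(\mathcal Z_\Sigma)_K$, which for a free action is homotopy equivalent to the partial quotient $\mathcal Z_\Sigma/K$.

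Resolve the augmentation $B\to\one$ by the cdga $\Lambda(y)\otimes\Gamma[s]$ with $ds=y$, and write $B_V=B_{\Z^V}$. This gives
\begin{equation}\label{eq:Z}
\ZZ_\Sigma\simeq B_V\otimes\Gamma[\Sigma],\qquad ds_v=y_v .
\end{equation}
Indeed, the diagram $\sigma\mapsto B_V\otimes\Gamma[\sigma]$ is cofibrant, with one cell for each monomial, attached at its support. Moreover, let $f\colon B_V\to B_N$ be an algebra map with components $f_v$. Naturally in the $f_v$, we have
\begin{equation}\label{eq:bimod}
B_N\otimes_f\ZZ_\Sigma\simeq\Bigl(\bigotimes_v\LL_{f_v}\Bigr)\otimes_{B_V}\ZZ_\Sigma,
\end{equation}
where the inner tensor product is taken over $B_N$.

\section{A twisted differential on the Koszul complex}

In this section we work in $\DM$. The ring $\mathcal R$ is a tensor product of free associative algebras $\Z[\rho_{vi}]$. Each of them maps to $\one$ by $\{-1\}$, and the tensor product of these maps is an algebra map $\mathcal R\to\one$. The base change in Theorem~\ref{thm:add} is $-\otimes_{\mathcal R}\one$.

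\begin{proof}[Proof of Theorem~\ref{thm:add}]
Let $\mathcal S$ be a tensor product of some of these free algebras, and let $a\in\mathcal S\otimes\Lambda N$ have bidegree $(-1,-1)$ and square zero. Let $y$ act on $\mathcal S\otimes\Lambda N$ through left multiplication by $a$. Base change along $\mathcal S\to\one$ gives a $B_N\otimes B$-module $\LL(a)$ with underlying $B_N$-module $B_N$.

We claim that $\LL_{A(\delta)}\simeq\LL(y_1+y_2+\varrho\,y_1y_2)$, where $\mathcal S=\Z[\varrho]$ has a single generator. Both modules are given by maps of associative algebras $B\to B_2$, and these agree on $P$ by \eqref{eq:diagGm}. The cobar resolution builds $B$ from the free algebra on $P$ by adjoining one generator $\one(k)[2k-1]$ for each $k\ge2$. The obstruction to extending a homotopy over this generator lies in
\[
[\one(k)[2k-1],B_2]=\bigoplus_{q\le2}\Lambda^q\Z^2\otimes H^{q-2k+1,\,q-k}=0 .
\]
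This proves the claim.

Now regard vectors $x,z\in N$ as maps $\Z\to N$. Suppose that $\LL_{A(x)}\simeq\LL(a)$ and $\LL_{A(z)}\simeq\LL(b)$, where $a$ and $b$ involve disjoint sets of generators not containing $\varrho$. Since $x+z=(x,z)\circ\delta$, we have
\[
\LL_{A(x+z)}\simeq\bigl(\LL_{A(x)}\otimes_{B_N}\LL_{A(z)}\bigr)\otimes_{B_2}\LL_{A(\delta)}\simeq\LL(a+b+\varrho\,ab).
\]
For the last step we compute the tensor products before base change, where in each of them the second factor is free. Also $\LL_{A(\lambda y_i)}\simeq\LL(\lambda y_i)$ by Section~\ref{sec:tori}. Induction on $i$ in \eqref{eq:av} gives $\LL_{A(x_v)}\simeq\LL(a_{v,n})$. Different vertices involve disjoint sets of generators, so \eqref{eq:Z} and \eqref{eq:bimod} yield the theorem.
\end{proof}

\section{The twisted product}

We now work in $U$-modules. Every dg $R$-module gives one by base change, and $B_N$ comes from the cdga $R\otimes\Lambda N$. We write elements of this cdga as elements of $B_N$.

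\subsection{Models of vectors}
The elements of $B_N$ of bidegree $(-1,-1)$ are those of $N\oplus\rho\Lambda^2N$. Each such element $a$ is a cycle of square zero, so it defines an augmented algebra map $B\to B_N$. We write $\bar a\in N$ for its linear part.

A \emph{model} of $x\in N$ is such an element $a$ together with a homotopy class of paths from $A(x)$ to $a$ in the space of augmented commutative algebra maps. A model of a linear map $\Z^m\to N$ is a family of models of its columns. It gives a cdga map $B_m\to B_N$, and models can be composed.

By Lemma~\ref{lem:rigid} and (H1), the spaces of maps $B\to B_1$ and $B\to B_2$ are discrete. So $\lambda y_i$ is canonically a model of itself. By \eqref{eq:diagGm}, the element $y_1+y_2+\rho y_1y_2$ is canonically a model of $\delta$. Composing it with models $a$ of $x$ and $b$ of $z$, we get the model
\[
a\oplus b=a+b+\rho\,ab
\]
of $x+z$. As elements, $(a\oplus b)\oplus c$ and $a\oplus(b\oplus c)$ are equal, but their paths may differ.

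Two models $a$ and $b$ of the same vector are joined by a path. It induces an isomorphism $\LL_a\to\LL_b$ in the homotopy category of $B_N\otimes B$-modules, which we call the \emph{comparison}. Comparisons are transitive. To compute them, we resolve $\LL_a$ by
\[
L_a=B_N\otimes\Lambda(y)\otimes\Gamma[s],\qquad ds=a-y,
\]
and put $t=\partial/\partial s$. Setting $y=a$ turns $L_a$ into $B_N\otimes\Gamma[s]$ with $ds=0$. Hence the endomorphisms of $\LL_a$, up to homotopy, are exactly the operators
\begin{equation}\label{eq:End}
\sum_{k\ge0}u_kt^k,\qquad u_k\in\bigoplus_qU^{q-2k,\,q-k}\otimes\Lambda^qN .
\end{equation}
The underlying map of $B_N$-modules is multiplication by $u_0$.

The elements of bidegree $(-2,-1)$ are those of $\tau\Lambda^2N\oplus\tau\rho\Lambda^3N$, and they have divided powers. If such an element $h$ satisfies $dh=a-b$, then the substitution $s\mapsto s+h$ is an isomorphism $e^{th}\colon L_a\to L_b$. Exponentials of this kind were used in \cite{F0} to change representing cycles in a torus.

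Let $\gamma\in U^{1,2}$ and $c\in\Lambda^3N\oplus\rho\Lambda^4N$. We say that the comparison from $a$ to $b$ \emph{is given by} $h+\gamma c$ if it equals $e^{th}(1+\gamma c\,t)$.

\begin{lemma}\label{lem:rules}
Let the comparison from $a$ to $b$ be given by $h+\gamma c$.
\begin{enumerate}
\item If $g$ is a model of a linear map, then the comparison from $g(a)$ to $g(b)$ is given by $g(h)+\gamma\,g(c)$.
\item For any model $w$, the comparison from $w\oplus a$ to $w\oplus b$ is given by $(1+\rho w)(h+\gamma c)$, and that from $a\oplus w$ to $b\oplus w$ by $(1-\rho w)(h+\gamma c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows by extending scalars along $g$.

For the second, let $\varphi$ be the $B_N$-algebra automorphism of $B_N\otimes B$ with
\[
\varphi(y)=y\oplus w=w+(1-\rho w)\,y .
\]
Then $\LL_{a\oplus w}=\varphi^*\LL_a$, naturally with respect to paths in $a$. On resolutions this identification is the isomorphism $L_{a\oplus w}\to\varphi^*L_a$ with $y\mapsto\varphi(y)$ and $s\mapsto(1-\rho w)s$. Under it, the operator $t$ on $L_a$ corresponds to $(1-\rho w)t$ on $L_{a\oplus w}$, and $e^{th}$ corresponds to $e^{t(1-\rho w)h}$. Since $\varphi^*$ is additive and $U^{*,*}$-linear, the claim follows. The other case is the same, with $w\oplus y=w+(1+\rho w)y$.
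\end{proof}

\begin{lemma}\label{lem:moves}
There is a class $\nu\in U^{1,2}$ with $3\nu=0$ such that, for all models $a,b,c$ and all $\lambda\in\Z$, the following comparisons are given as indicated:
\[
\begin{array}{lll}
\text{from }\lambda(y_1\oplus y_2)&\text{to }\lambda y_1\oplus\lambda y_2&\text{by }-\binom\lambda2\tau\,y_1y_2,\\[2pt]
\text{from }a\oplus b&\text{to }b\oplus a&\text{by }\tau\,ab,\\[2pt]
\text{from }(a\oplus b)\oplus c&\text{to }a\oplus(b\oplus c)&\text{by }(\tau\rho+\nu)\,abc .
\end{array}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rules}(1) we may take $a,b,c$ to be the basis vectors of $\Z^2$ or $\Z^3$. Omit $\nu$ for the moment. In each line the differential of the stated element $h$ is the difference of the two models. So the comparison differs from $e^{th}$ by an operator \eqref{eq:End} with $u_0=1$.

For $k\ge1$ and $q\le3$, Lemma~\ref{lem:U} shows that $U^{q-2k,\,q-k}=0$ unless $k=1$ and $q=3$. Hence this operator is the identity in the first two lines. In the third it is $1+\nu\,y_1y_2y_3\,t$ for a unique $\nu$.

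To see that $3\nu=0$, we run through a hexagon as in Mac\,Lane's coherence theorem \cite{ML}, writing $1,2,3$ for the basis vectors:
\[
(12)3\to1(23)\to(23)1\to2(31)\to(31)2\to3(12)\to(12)3 .
\]
Let $\omega=y_1y_2y_3$. The three rebracketings contribute $3(\tau\rho+\nu)\omega$. The three transpositions contribute the cyclic sum of
\[
\tau y_1(y_2\oplus y_3)=\tau y_1(y_2+y_3)-\tau\rho\,\omega,
\]
which is $-3\tau\rho\,\omega$. The composite is therefore $1+3\nu\omega t$. It is the identity by transitivity.
\end{proof}

Since $2\rho$ is a boundary and $2\nu^2=0$, we get $\nu\rho=0$ and $\nu^2=0$ in cohomology. Expressions of the form $h+\nu c$ therefore add up under composition, and only the $\Lambda^3N$-component of $c$ matters. Put $\theta=\tau\rho+\nu$. Because $4\tau\rho=d(\tau^2)$, the description \eqref{eq:End} allows us to use the relations
\begin{equation}\label{eq:theta}
12\,\theta=0,\qquad\tau\rho=-3\,\theta
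\end{equation}
in the cubic part of such an expression.

\subsection{Trees}
Let $p_1,\dots,p_m$ be integer multiples of basis vectors. A planar binary tree $T$ with these leaves, in any order, gives a model of $\sum p_\alpha$ by applying $\oplus$ at each node. We label the twelve trees with three leaves by residues modulo $12$:
\[
\begin{array}{c|cccccc}
T&(12)3&(23)1&(31)2&(21)3&(32)1&(13)2\\
j(T)&0&8&4&9&5&1\\\hline
T&1(23)&2(31)&3(12)&2(13)&3(21)&1(32)\\
j(T)&11&7&3&10&6&2
\end{array}
\]
For $\alpha<\beta<\gamma$, let $T_{\alpha\beta\gamma}$ be the planar tree induced on these three leaves, renamed $1,2,3$. Define
\[
I(T)=\sum_{\substack{\alpha<\beta\\ \beta\text{ left of }\alpha}}p_\beta p_\alpha,\qquad
J(T)=\sum_{\alpha<\beta<\gamma}j(T_{\alpha\beta\gamma})\,p_\alpha p_\beta p_\gamma .
\]

\begin{lemma}\label{lem:trees}
The comparison from $T$ to $T'$ is given by
\[
\tau\bigl(I(T)-I(T')\bigr)+\theta\bigl(J(T)-J(T')\bigr).
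\]
\end{lemma}

\begin{proof}
Let $klm$ be a permutation of $123$ of sign $\epsilon$. The table shows that $j(T)-j(T')$ takes the following values modulo $12$:
\begin{equation}\label{eq:j}
\begin{aligned}
(kl)m\to k(lm)&:\ \epsilon,&\qquad(kl)m\to m(kl)&:\ -3\epsilon,\\
k(lm)\to k(ml)&:\ -3\epsilon,&(kl)m\to(lk)m&:\ 3\epsilon .
\end{aligned}
\end{equation}
Any two trees are connected by rebracketings and transpositions at nodes, so it suffices to treat one such move.

By Lemmas~\ref{lem:rules} and~\ref{lem:moves}, rebracketing three subtrees $a,b,c$ is given by $\theta\,\bar a\bar b\bar c$. This move does not change $I$. It changes the induced tree only for triples with one leaf in each subtree. The first entry of \eqref{eq:j} gives the claim.

Now transpose two subtrees $a=\bar a+\rho\,e_a$ and $b=\bar b+\rho\,e_b$. Here $e_a$ is the sum of all products of two leaves of $a$, taken from left to right, and likewise for $e_b$. Let $u$ and $w$ be the sums of the remaining leaves to the left and to the right. The comparison is given by
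\[
\bigl(1+\rho(u-w)\bigr)\,\tau\,ab=\tau\,\bar a\bar b+\tau\rho\,\bigl(e_a\bar b-\bar a\,e_b+u\,\bar a\bar b-\bar a\bar b\,w\bigr).
\]
The first term is $\tau(I(T)-I(T'))$. The four cubic terms run over exactly those triples whose induced tree changes. They correspond, in this order, to the second move in \eqref{eq:j}, its inverse, the third move and the fourth. Their coefficients agree with \eqref{eq:j} because $\tau\rho=-3\theta$.
\end{proof}

For $x\in N$ we fix the model
\[
a_x=\bigl(\cdots(x^1y_1\oplus x^2y_2)\oplus\cdots\bigr)\oplus x^ny_n=x+\rho\sum_{i<j}x^ix^jy_iy_j .
\]
For the diagonal of $N$ we fix the model $g\colon y_i\mapsto y_i'\oplus y_i''$. Then $g(a_x)$ and $a_x'\oplus a_x''$ are both models of $(x,x)\in N^2$.

\begin{proposition}\label{prop:compare}
The comparison from $g(a_x)$ to $a_x'\oplus a_x''$ is given by $-\tau Q(x)+\theta\Psi(x)$.
\end{proposition}

\begin{proof}
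Write $i'$ and $i''$ for the leaves $x^iy_i'$ and $x^iy_i''$. Order them as $1'<\dots<n'<1''<\dots<n''$. Let
\[
T_1=\bigl(\cdots((1'1'')(2'2''))\cdots\bigr)(n'n''),
\]
and let $T_2$ be the tree of $a_x'\oplus a_x''$. By Lemma~\ref{lem:rules} and the first line of Lemma~\ref{lem:moves}, the comparison from $g(a_x)$ to $T_1$ is given by
\[
-\tau\sum_i\binom{x^i}2\Bigl(1+\rho\sum_{j\ne i}\sgn(i-j)\,x^j(y_j'+y_j'')\Bigr)y_i'y_i'' .
\]
In view of \eqref{eq:theta}, this accounts for the first sum in $Q(x)$ and the last sum in $\Psi(x)$.

Next we apply Lemma~\ref{lem:trees}. We have $I(T_2)=0$ and $I(T_1)=-\sum_{i>j}x^ix^jy_i'y_j''$, which gives the rest of $Q(x)$. Three leaves of the same kind induce the same tree in $T_1$ and $T_2$. For $i<j$, the triples $(i',j',k'')$ and $(k',i'',j'')$ induce the trees $(12)3$ and $1(23)$ in $T_2$. In $T_1$ they induce the following ones:
\[
\begin{array}{c|ccccc}
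&k<i&k=i&i<k<j&k=j&k>j\\\hline
(i',j',k'')&(31)2&(13)2&(13)2&1(23)&(12)3\\
(k',i'',j'')&(12)3&(12)3&(21)3&2(13)&(23)1
\end{array}
\]
Subtracting the labels gives $c_{ijk}$ and $\tilde c_{ijk}$ modulo $12$.
\end{proof}

\subsection{The diagonal}

\begin{theorem}\label{thm:main}
For any $\Sigma$ and any $x\colon\Z^V\to N$ there is an equivalence of $U$-modules $M_\Sigma\simeq\CC_\Sigma$ under which the diagonal is homotopic to \eqref{eq:Delta}. It is natural with respect to inclusions of subcomplexes. Consequently, for every admissible theory $E$ there is an isomorphism of $E^{*,*}$-algebras
\[
E^{*,*}(M_\Sigma)\cong H^{*,*}\bigl(\Hom_R(\CC_\Sigma,\EE)\bigr).
\]
\end{theorem}

\begin{proof}
For a family $b=(b_v)$ of models in a lattice $N'$, let $\CC(b)=B_{N'}\otimes\Gamma[\Sigma]$ with $ds_v=b_v$. By \eqref{eq:Z} this is $B_{N'}\otimes_b\ZZ_\Sigma$. The family $a=(a_{x_v})$ thus identifies $M_\Sigma$ with $\CC(a)=\CC_\Sigma$. No choice made so far depends on $\Sigma$, which gives naturality.

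We go through the three steps of \eqref{eq:three}. Using the model $g$, the first one becomes the map $\CC(a)\to\CC(g(a))$ with $y_i\mapsto y_i'\oplus y_i''$ and $s_v\mapsto s_v$.

For the last step, note that $y\mapsto y'\oplus y''$ extends to a map of augmented cdgas from $R\otimes\Lambda(y)\otimes\Gamma[s]$ to its tensor square by $s\mapsto s'+s''+\rho\,y's''$. Applied in each coordinate, this describes the diagonal of \eqref{eq:Z}. The last step therefore becomes the $B_{N^2}$-linear map
\[
\CC(a'\oplus a'')\to\CC_\Sigma\otimes_R\CC_\Sigma,\qquad s_v\mapsto s_v'+s_v''+\rho\,x_v's_v'' .
\]

The middle step becomes the equivalence $\CC(g(a))\to\CC(a'\oplus a'')$ induced by the paths between the two families of models. By \eqref{eq:bimod}, it is obtained by tensoring the comparisons with $\ZZ_\Sigma$. To make it explicit, write $\tilde s_v$ for the variable in $L_{b_v}$. The map
\[
\CC(b)\to\Bigl(\bigotimes_vL_{b_v}\Bigr)\otimes_{B_V}\ZZ_\Sigma,\qquad s_v\mapsto\tilde s_v+s_v,
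\]
is a section of the quasi-isomorphism induced by the maps $L_{b_v}\to\LL_{b_v}$. It intertwines $\partial/\partial s_v$ with the operator $t$ on $L_{b_v}$. The tensor product is additive and $U^{*,*}$-linear in each factor. By Proposition~\ref{prop:compare}, the middle step is therefore the substitution
\[
s_v\mapsto s_v-\tau Q(x_v)+\theta\Psi(x_v).
\]
The composition of the three substitutions is \eqref{eq:Delta}. The last assertion follows by mapping into $E$.
\end{proof}

Together with Propositions~\ref{prop:adm} and~\ref{prop:geom}, this proves Theorem~\ref{thm:intro}, except for the identification of $\nu$. For singular cohomology, the transpose of \eqref{eq:Delta} is the canonical product on $\KK_\Sigma$ preceded by
\[
\prod_{i\ge j}\bigl(1-q_{ij}\,\partial_i\otimes\partial_j\bigr),\qquad
q_{ii}=\sum_v\binom{x_v^i}2t_v,\qquad q_{ij}=\sum_vx_v^ix_v^j\,t_v\quad(i>j),
\]
where $\partial_i$ is contraction with $y_i$. This is the product of \cite{F}.

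\section{The class $\nu$}

\begin{proposition}
The class $\nu$ is the image of an element of order $3$ in $H^{1,2}(\Spec\Z;\Z)$.
\end{proposition}

\begin{proof}
The cohomology of $R$ is $\Z/2$ in weight $1$ and $\Z/4$ in weight $2$. Hence $U[\frac12]=\iota R[\frac12]$, and $\one[\frac12]\to U[\frac12]$ is an isomorphism on cohomology in weights $\le2$. Its inverse is given by $\tau,\rho\mapsto0$. Since $3\nu=0$, it remains to show that $\nu\ne0$ in $\DM[\frac12]$, with $\tau=\rho=0$.

The diagonal $\Z\to\Z^3$ is invariant under the cyclic group $C_3$. So the composition $\kappa\colon P\to A(\Z^3)\to P^{\otimes3}$ is a homotopy fixed point of $\Map(P,P^{\otimes3})$. By (H2) this space is a $K(\Z/3,1)$. The equivariant class of $\kappa$ thus lies in $H^1(C_3;\Z/3)$. It is given by the loop formed by a null-homotopy of $\kappa$ and its translate under a generator of $C_3$.

The strict map $y\mapsto y_1+y_2+y_3$ is invariant and has no component in $P^{\otimes3}$. Hence the model $(12)3$ provides a null-homotopy of $\kappa$, and its translate comes from the model $(23)1$. Let $\ell\in\pi_1\Map(P,B_3)$ be the loop defined by these two models. Their comparison is $1+\nu\,y_1y_2y_3\,t$.

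Restrict the module $\LL_{y_1+y_2+y_3}$ from $B$ to the free associative algebra on $P$. Its endomorphism spectrum becomes the fibre of the commutator map between the mapping spectra from $\one$ and from $P$ to $B_3$. This map vanishes on homotopy groups because $B_3$ is commutative. So $\pi_1\Map(P,B_3)$ injects into the endomorphism group, and the comparison restricts to $1\pm\ell$. If $\nu$ were zero, then $\ell$ would be zero, and $\kappa$ would be equivariantly null.

However, the Betti realization of $\kappa$ is induced by the diagonal $S^1\to S^1\wedge S^1\wedge S^1$. This is the suspension of $S^0\to S^W$, where $W$ is the rotation representation of $C_3$ on the plane. Its equivariant class is the Euler class of $W$, which generates $H^2(C_3;\Z[\frac12])=\Z/3$.
\end{proof}

The class $\nu$ stays non-zero over every field of characteristic $0$, because indecomposable $K_3$ is injective under field extensions \cite{MS}.

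\section{Examples}\label{sec:ex}

\begin{example}
Take a single vertex with $x=2\in\Z$, which corresponds to $B\mu_2$. Let $\alpha$ be dual to $y$. Modulo $2$, formula \eqref{eq:Delta} gives $\alpha^2=\tau t+\rho\alpha$. This agrees with Voevodsky's relation \cite{V2}.
\end{example}

\begin{example}
We show that the differential must be deformed over any field $F$ of characteristic $\ne2$. Let $X$ be the toric variety of the Bergman fan of the Fano plane. The lattice is $\Z^7/\Z(1,\dots,1)$. There are rays $e_p$ for the points and $e_\ell=\sum_{p\in\ell}e_p$ for the lines, and a two-dimensional cone for each flag $p\in\ell$. The closed orbits $O_{p\ell}$ generate $CH^2(X)$. The relations come from characters on the invariant divisors \cite{FS}, so $[O_{p\ell}]\mapsto1$ defines a surjection $CH^2(X)\to\Z$. With the undeformed differential, $H^{*,*}(X;\Z)$ would thus have a free $H^{*,*}(F;\Z)$-summand generated in bidegree $(4,2)$. We claim instead that $\{-1\}$ annihilates $H^{4,2}(X;\Z)=CH^2(X)$.

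The following computation is modelled on the Tutte group of a matroid \cite{DW}. A unit $f$ on $O_{p\ell}$ gives a class $\langle f\rangle_{p,\ell}$ in $H^2(X,\mathcal K^M_3)=H^{5,3}(X;\Z)$. Write $z_q/z_r$ for the basic characters. Tame symbols on the divisor of $\ell$ show that $\langle z_q/z_r\rangle_{p,\ell}$ is independent of $p\in\ell$ if $q,r\notin\ell$. Tame symbols on the divisor of $p$ show that it is independent of $\ell\ni p$ if $p,q,r$ form a line.

Let $a,b,c,g$ be four points, no three of them collinear. The symbol $\{z_a/z_c,z_b/z_c\}$ on the divisor of $g$ gives
\[
\langle z_b/z_c\rangle_{g,ga}+\langle z_c/z_a\rangle_{g,gb}+\langle z_a/z_b\rangle_{g,gc}=\langle-1\rangle_{g,gc}.
\]
The three points $ga\cap bc$, $gb\cap ca$ and $gc\cap ab$ form a line. By the two rules above, each term on the left can be moved to a fixed flag on this line. There the three terms sum to zero. Hence $\{-1\}\cdot[O_{g,gc}]=0$, and all flags are of this form.
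\end{example}

\begin{example}
We show that the cubic term is needed. Let $F$ have characteristic $0$ and let $\kk=\Z[\frac12]$, so that $\tau=\rho=0$.

Let $N=\Z^3$, and let $X_V$ be given by the nine rays $x_v=(1,a,b)$ with $a,b\in\{-1,0,1\}$. Choose a family $(m_w)_{w\in W}$ in $N^\vee$ that consists of seven copies of each basis character and, for each $v$, a basis $(m_w)_{w\in W_v}$ of $x_v^\perp$. These characters define the smooth toric variety
\[
Y=\bigl((\mathbb A^7\setminus0)^3\times\mathbb A^{18}\bigr)/\Gm^3,
\]
whose character lattice is $M_Y=\ker(\Z^W\to N^\vee)$. Let $X\subset X_V\times Y$ be the complement of the products $D_v\times D_w$ of invariant divisors with $w\in W_v$.

In weights $\le6$ we may ignore the three non-faces with seven vertices. The Stanley--Reisner ring is then an extension of the polynomial ring $\Z[W]$ by the modules $t_v\Z[t_v][W\setminus W_v]$. A basis of $M_Y$ is a regular sequence on each of these. In weights $\le6$ we therefore get a multiplicative quasi-isomorphism from the Koszul complex of $X$ to
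\[
\bar\KK=\Lambda N^\vee\otimes S^*(N^\vee)[t_v:v\in V]\big/\bigl(t_vt_{v'}\ (v\ne v'),\ t_v\,x_v^\perp\bigr),
\]
where $S^*$ denotes the ordinary symmetric algebra.

The linear map $x\mapsto\det(x,-,-)$ is a cocycle $\xi\in\Lambda^2N^\vee\otimes S^1(N^\vee)$ of bidegree $(4,3)$. Its canonical square vanishes because $\Lambda^4N^\vee=0$. The Koszul complex of $X$ is graded by the total degree in $M_Y$ and the $t_w$. So $\xi$ lifts to a cocycle with at most one factor from $M_Y$, and the vertices $w\in W$ do not contribute to its twisted square.

Modulo $3$, both $c_{ijk}$ and $\tilde c_{ijk}$ equal $1,-1,0$ for $k<j$, $k=j$, $k>j$. Pairing $\det(x,-,-)$ with the two primed variables in the first half of $\Psi(x)$ thus leaves $x^1x^2x^3(x^1y_1-x^2y_2)$. The two halves contribute equally, so
\[
\xi^2=\pm2\nu\sum_vt_v\,\eta_v,\qquad\eta_v\in N^\vee\otimes S^2(N^\vee).
\]
Evaluate the two tensor factors of $\eta_v$ at $y_1$ and at $x=x_v$. The result is
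\[
x^1x^2x^3\det(x,\,x^1y_1-x^2y_2,\,y_1)=a^2b^2 .
\]

Define a functional on $\bar\KK$ by
\[
\lambda(\alpha\otimes t_vf)=(3a^2-2)(3b^2-2)\,\alpha(y_1)\,f(x_v)
\]
for $\alpha\in N^\vee$ and $f\in S^2(N^\vee)$, and by zero on all other types of monomials. Summation over $V$ with these coefficients is the product of the second differences in $a$ and $b$. It kills polynomials of degree $\le3$, so $\lambda$ vanishes on coboundaries, and it sends $a^2b^2$ to $4$. We get an $H^{*,*}(F;\kk)$-linear map $H^{*,*}(X;\kk)\to H^{*-7,*-4}(F;\kk)$ with $\xi^2\mapsto\pm8\nu\ne0$. Since $H^{0,1}(F;\kk)=0$, the square $\xi^2$ does not lie in the ideal generated by $H^{1,1}(F;\kk)$.

For the canonical product, every square of an element of bidegree $(4,3)$ lies in this ideal. Indeed, $CH^2(X)$ is the sum of $S^2(N^\vee)$ and the quotient of $\Z^V$ by the values of quadratic forms, so it has no odd torsion. Moreover, $H^{p,q}(F;\kk)$ vanishes for $p>q$, and $H^{2,2}(F;\kk)$ is generated by symbols. By the K\"unneth formula, each element of bidegree $(4,3)$ is therefore congruent modulo the ideal to a Koszul class of exterior degree $2$. Such a class squares to zero in $\bar\KK$. Hence the two rings are not isomorphic as $H^{*,*}(F;\kk)$-algebras.
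\end{example}

\section{Concluding remarks}

Integral motivic cohomology over $\Q$ or $\mathbb R$ is not admissible, because $\rho^2=0$ in $R$ whereas $\{-1,-1\}\ne0$. Over such fields Theorem~\ref{thm:add} determines the motive, and Theorem~\ref{thm:main} determines the ring after inverting $2$ or adjoining $\sqrt{-1}$. We leave open the problem of finding a closed formula for the remaining $2$-primary part of the product.

\end{document}
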